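# A short proof of the Goodman–Wenzl theorem on Temperley–Lieb ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman and Wenzl proved that the Temperley–Lieb category has no non-zero proper tensor ideal at a generic parameter, and exactly one at a root of unity. We prove this directly from the definition of the category, with no representation theory. An element of an ideal with as few endpoints as possible is encoded by an elementary symmetric polynomial, and one substitution in that polynomial determines the number of endpoints.

## 1. The theorem and earlier proofs

Let $K$ be a field of characteristic zero and let $\tau\in K^\times$. Put
$$d=\tau+\tau^{-1},\qquad q=\tau^2 .$$
Let $\mathrm{TL}$ be the Temperley–Lieb category over $K$ with loop value $d$, and let $\mathcal N$ be its ideal of negligible morphisms. Throughout, "ideal" means tensor ideal.

**Theorem** (Goodman–Wenzl [GW2]). *If $q$ has finite order $\ell\ge2$, then $\mathcal N$ is the unique non-zero proper ideal of $\mathrm{TL}$. Otherwise $\mathrm{TL}$ has no non-zero proper ideal.*

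The generic category is the case $K=\mathbb C(t)$, $\tau=t$. The value $d=2\cos(\pi/\ell)$ is the case $K=\mathbb C$, $\tau=e^{\pi i/\ell}$. The statement covers every complex $d$, including $0$ and $\pm2$.

**Earlier proofs.** The original proof uses path idempotents, the block structure of the Temperley–Lieb algebras at roots of unity from [GW1], and a comparison of dimensions at generic and special parameters.

The simplest later proof I know is Coulembier's [C, §3.3]. He identifies ideals with submodules of $\operatorname{Hom}(0,-)$. This reduces the theorem to the submodule structure of the cell modules $\operatorname{Hom}(0,2n)$, known from Graham and Lehrer [GL]. The reduction is short, but the difficulty passes to the structure theorem, which says that the radical of a cell module is zero or simple. Ridout and Saint-Aubin [RS, Theorem 7.2] prove that theorem using Gram forms, induction and restriction, and a non-diagonalisable central element. Martin, Senécal and Spencer [MSS] have recently determined the submodule structure diagrammatically in all characteristics, using generalised Jones–Wenzl idempotents.

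**What is new.** The contribution is a proof that needs no structure theorem and quotes no result. It rests on two observations.

1. One substitution in a polynomial gives a criterion for a vector to be killed by all caps (Lemma 2). One direction of the criterion restricts the possible ideals. The other shows that $\mathcal N\ne0$ when $q$ has finite order $\ell\geq 2$.
2. A smallest element of an ideal contains the identity diagram with non-zero coefficient. One can therefore divide by it, as in the proof that $K[X]$ is a principal ideal domain.

The generic and root-of-unity cases are treated together. We use no semisimplicity, blocks, Gram determinants or specialisation of parameters, and we do not need the Jones–Wenzl recursion.

**Borrowed ideas.** Bending morphisms into $\operatorname{Hom}(0,-)$ is standard and is the starting point of [C]. Vectors killed by all caps are familiar as lowest weight vectors in planar algebras [Jo]. The polynomials of Section 3 are the usual spin representation, as in [FK], in different notation. The numerical condition in Lemma 2 corresponds to the shape $(n,n)$ in the criterion for a Specht module to have a trivial submodule, due to James [Ja, Theorem 24.4] and, for Hecke algebras, Lyle [L, §3].

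## 2. Definitions

The objects of $\mathrm{TL}$ are $0,1,2,\dots$. The space $\operatorname{Hom}(r,s)$ has as a basis the *diagrams*: non-crossing pairings of $r$ inputs on one side of a rectangle and $s$ outputs on the opposite side. Composition is stacking, with each closed loop replaced by the factor $d$. The tensor product is juxtaposition.

An *ideal* is a family of subspaces of the Hom spaces that is closed under composing and tensoring with arbitrary morphisms. A proper ideal meets $\operatorname{End}(0)=K$ in zero.

Write $H_n=\operatorname{Hom}(0,2n)$. The *rainbow* $R_n\in H_n$ is the diagram with arcs $(i,\,2n+1-i)$ for $1\le i\le n$. For $1\le i<r$, the *cap* $c_i\in\operatorname{Hom}(r,r-2)$ joins inputs $i$ and $i+1$ and lets the other strands pass through.

**Innermost arcs.** If a diagram joins two inputs, then an innermost such arc joins two neighbours, so the diagram has the form $Dc_i$. This applies to every non-identity diagram in $\operatorname{End}(n)$, and to every diagram in $\operatorname{Hom}(2n,0)$ with $n\ge1$.

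**Bending.** The map
$$\operatorname{Hom}(r,s)\to\operatorname{Hom}(0,s+r),\qquad a\mapsto\hat a=(a\otimes1_r)R_r ,$$
is a bijection on diagrams and sends $1_n$ to $R_n$. Its inverse is given by $a=(1_s\otimes R_r^*)(\hat a\otimes1_r)$, where $R_r^*$ is the rainbow turned upside down. So an ideal $J$ contains $a$ if and only if it contains $\hat a$. In particular, $J$ is determined by the spaces $J\cap H_n$.

**Negligible morphisms.** The trace $\operatorname{Tr}$ closes up an endomorphism by joining each output to the corresponding input. A morphism $a\in\operatorname{Hom}(r,s)$ is *negligible* if $\operatorname{Tr}(ba)=0$ for all $b\in\operatorname{Hom}(s,r)$. For $x\in H_n$ this means that $bx=0$ for all $b\in\operatorname{Hom}(2n,0)$.

The negligible morphisms form an ideal $\mathcal N$. Indeed, the trace is cyclic, and each of $\operatorname{Tr}(b(a\otimes 1_1))$ and $\operatorname{Tr}(b(1_1\otimes a))$ has the form $\operatorname{Tr}(b'a)$, where $b'$ is $b$ with its last or first strand closed up. The ideal $\mathcal N$ is proper because $1_0\notin\mathcal N$.

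## 3. Diagrams as polynomials

Take variables $y_1,y_2,\dots$ and put $z_i=(-\tau)^iy_i$. For a diagram $D\in H_n$ define
$$P_D=\prod_{\substack{(i,j)\text{ an arc of }D\\ i<j}}(z_i+\tau z_j),$$
and extend linearly to define $P_x$ for all $x\in H_n$. Each monomial of $P_x$ is a product of $n$ distinct variables among $y_1,\dots,y_{2n}$.

**Lemma 1.** *Let $x\in H_n$.*

**(a)** *If $P_x=0$ then $x=0$. The coefficient of $z_1\cdots z_n$ in $P_x$ is the coefficient of $R_n$ in $x$.*

**(b)** *$c_ix=0$ if and only if $P_x$ is symmetric in $y_i$ and $y_{i+1}$.*

**(c)** *If $n\ge1$, then $P_x$ vanishes under the substitution $(y_1,\dots,y_{n+1})=(q^n,\dots,q,1)$.*

*Proof.* (a) The lexicographically leading monomial of $P_D$ is the product of the $z_i$ over the left ends $i$ of the arcs. The left ends determine $D$, so the $P_D$ are linearly independent. The monomial $z_1\cdots z_n$ occurs in $P_D$ only if every arc has exactly one end in $\{1,\dots,n\}$. Then $D=R_n$, and the coefficient is $1$.

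(b) Write $P_x=A+Bz_i+Cz_{i+1}+Ez_iz_{i+1}$, where $A,B,C,E$ involve neither $z_i$ nor $z_{i+1}$. We claim that, after renumbering the remaining $z$'s consecutively,
$$P_{c_ix}=\tau^{-1}B+C .$$
It suffices to check this for a diagram, and only the factors containing $z_i$ or $z_{i+1}$ matter. If $i$ and $i+1$ are joined, the cap creates a loop. Otherwise it joins their partners $a<b$, which lie on opposite sides, both to the right, or both to the left. These four cases are:

| factors | $B$ | $C$ | $\tau^{-1}B+C$ |
|---|---|---|---|
| $z_i+\tau z_{i+1}$ | $1$ | $\tau$ | $d$ |
| $(z_a+\tau z_i)(z_{i+1}+\tau z_b)$ | $\tau^2z_b$ | $z_a$ | $z_a+\tau z_b$ |
| $(z_i+\tau z_b)(z_{i+1}+\tau z_a)$ | $\tau z_a$ | $\tau z_b$ | $z_a+\tau z_b$ |
| $(z_b+\tau z_i)(z_a+\tau z_{i+1})$ | $\tau z_a$ | $\tau z_b$ | $z_a+\tau z_b$ |

This proves the claim. By (a), $c_ix=0$ if and only if $B=-\tau C$. This is the stated symmetry, because $Bz_i+Cz_{i+1}=(-\tau)^i(By_i-\tau Cy_{i+1})$.

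(c) A diagram $D\in H_n$ has only $n$ arcs, so some arc has both ends among the first $n+1$ points. An innermost such arc is $(i,i+1)$ with $i\le n$. Its factor $z_i+\tau z_{i+1}=(-\tau)^i(y_i-qy_{i+1})$ vanishes under the substitution. ∎

**Lemma 2.** *Let $n\ge1$, and let $0\ne x\in H_n$ satisfy $c_ix=0$ for all $i\neq n$. Then $c_nx=0$ if and only if $q$ has order exactly $n+1$. Moreover, if $c_nx=0$, then $R_n$ has non-zero coefficient in $x$.*

*Proof.* By Lemma 1(b), $P_x$ is symmetric in $y_1,\dots,y_n$ and in $y_{n+1},\dots,y_{2n}$. Writing $e_k$ for the elementary symmetric polynomials, we therefore have
$$P_x=\sum_{k=0}^n\alpha_k\,e_k(y_1,\dots,y_n)\,e_{n-k}(y_{n+1},\dots,y_{2n}),$$
with scalars $\alpha_k$ that are not all zero. By Lemma 1(b) again, $c_nx=0$ if and only if $P_x$ is symmetric in all $2n$ variables, that is, if and only if all the $\alpha_k$ are equal. In that case $\alpha_n\ne0$, so Lemma 1(a) gives the last assertion.

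Put $g_k=e_k(q,q^2,\dots,q^n)$ and make the substitution of Lemma 1(c). For $1\le k\le n$, take the coefficient of any product of $n-k$ distinct variables among $y_{n+2},\dots,y_{2n}$. This gives
$$\alpha_kg_k+\alpha_{k-1}g_{k-1}=0,$$
where the two terms come from the monomials without and with $y_{n+1}$. Hence $\alpha_kg_k=(-1)^k\alpha_0$ for all $k$. So the $\alpha_k$ are all equal if and only if $g_k=(-1)^k$ for all $k$, that is, if and only if
$$\prod_{j=1}^n(X-q^j)=X^n+X^{n-1}+\dots+1. \tag{1}$$

Identity (1) holds if $q$ has order $n+1$. Conversely, assume (1). Setting $X=q$ gives $q^{n+1}=1$. Setting $X=1$ gives $\prod_{j=1}^n(1-q^j)=n+1\ne0$. So $q$ has order exactly $n+1$. ∎

## 4. Proof of the theorem

**Step 1: a smallest element.** Let $J$ be a non-zero proper ideal, and let $n$ be least with $J\cap H_n\neq0$. Then $n\ge1$. Choose $0\ne x\in J\cap H_n$. Every $c_ix$ lies in $J\cap H_{n-1}=0$, so $q$ has order $n+1$ by Lemma 2. This proves the second sentence of the theorem.

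From now on let $q$ have order $\ell\ge2$. We have shown that $n=\ell-1$ for every non-zero proper ideal.

**Step 2: uniqueness.** Keep $J$ and $x$ as above. By Lemma 2, we may scale $x$ so that $R_n$ has coefficient $1$. Then $x=\hat f$, where $f\in J\cap\operatorname{End}(n)$ and the identity diagram has coefficient $1$ in $f$. Every other diagram in $\operatorname{End}(n)$ has the form $Dc_i$, so
$$1_n=f+\sum_{i=1}^{n-1}a_ic_i \tag{2}$$
for some morphisms $a_i$.

Let $J'$ be any non-zero proper ideal. We show that $J'\cap H_m\subseteq J$ by induction on $m$. For $m<n$ this space is zero, by Step 1. For $m\ge n$ and $v\in J'\cap H_m$, equation (2) gives
$$v=(f\otimes1_{2m-n})\,v+\sum_{i=1}^{n-1}(a_i\otimes1_{2m-n})\,c_iv .$$
The first term lies in $J$ because $f$ does. The others lie in $J$ by induction, because $c_iv\in J'\cap H_{m-1}$. Thus $J'\subseteq J$, and by symmetry $J'=J$.

**Step 3: existence.** It remains to show that $\mathcal N\neq0$. Suppose that $\mathcal N=0$, and put $n=\ell-1$. There are exactly $\dim H_n$ diagrams in $\operatorname{Hom}(2n,0)$. So some non-zero $x\in H_n$ satisfies $bx=0$ for all of these diagrams $b$ except possibly $R_n^*$.

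Let $i\ne n$. For every diagram $b'\in\operatorname{Hom}(2n-2,0)$, the diagram $b'c_i$ has the arc $(i,i+1)$, which $R_n^*$ does not have. Hence $b'c_ix=0$. So $c_ix$ is negligible, and therefore zero.

Lemma 2 now gives $c_nx=0$ as well. Every diagram in $\operatorname{Hom}(2n,0)$ has the form $b'c_i$, so $x$ is negligible. This contradicts $\mathcal N=0$ and completes the proof. ∎

## 5. Complements

The same argument gives the two related statements in [GW2].

**The generator.** The morphism $f\in\operatorname{End}(\ell-1)$ of Step 2 generates a non-zero proper ideal, so it generates $\mathcal N$. The equations $c_i\hat f=0$ for $i\neq n$ say that joining two neighbouring inputs or outputs of $f$ gives zero. Multiplying (2) on the right by $f$ then gives $f=f^2$. Thus $f$ is the Jones–Wenzl idempotent on $\ell-1$ strands, and we recover [GW2, Proposition 2.1].

**The even subcategory.** The theorem also holds for the full subcategory on the even objects. Goodman and Wenzl state this for odd $\ell$, but the proof above works for every $\ell$. Bending and unbending stay inside the subcategory, so the only issue is that $f$ may have an odd number of strands. However, Step 2 needs only that $f\otimes1_k\in J$, where $k=2m-n$. This is an endomorphism of the even object $2m$, and it bends to $(1_n\otimes R_k\otimes1_n)\,x$, which lies in $J$.
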